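\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{\begin{trivlist}\item[]{\it Proof.}}{\hfill$\square$\end{trivlist}}
\newenvironment{proofof}[1]{\begin{trivlist}\item[]{\it Proof of #1.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\mc{{\mathbb{C}}}
\def\mk{{\mathbb{K}}}
\def\mn{{\mathbb{N}}}
\def\mq{{\mathbb{Q}}}
\def\mr{{\mathbb{R}}}
\def\mz{{\mathbb{Z}}}
\def\funqg{{\mathcal{F}}_q(G)}
\def\calb{{\mathcal{B}}}
\def\caln{{\mathcal{N}}}
\def\fa{{\mathfrak{a}}}
\def\fb{{\mathfrak{b}}}
\def\fl{{\mathfrak{l}}}
\def\fn{{\mathfrak{n}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Ann}{Ann}

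\begin{document}

\title{A Hilbert--Mumford criterion for quantum nullcones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hilbert--Mumford criterion and the Kempf--Hesselink--Kirwan--Ness stratification of the nullcone are extended to an arbitrary noetherian algebra acted on by a connected reductive group, or by its quantum group at a parameter that is not a root of unity. The simple objects on each stratum are classified by semistable modules for a Levi subgroup. For every graded quantum deformation of a representation, the quantum nullcone has the classical dimension, and its strata are indexed by the classical ones.
\end{abstract}

\medskip
\noindent MSC: 14L24; 16T05; 16W22; 17B37; 20G42

\noindent Keywords: nullcone; quantum group; comodule algebra; Hilbert--Mumford criterion; Hesselink stratification; nilpotent matrices

\section{Introduction}\label{sec:intro}

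Let a connected complex reductive group act linearly on a vector space $W$. The {\it nullcone} $N\subset W$ is the common zero locus of the homogeneous invariants of positive degree. For matrices under conjugation it is the variety of nilpotent matrices. Hilbert \cite{hilbert} and Mumford \cite{mfk} found a description that requires no knowledge of the invariants: if $G$ denotes the group, then
\begin{equation}\label{eq:classical}
N=\bigcup_{\beta}G\cdot W_\beta,
\end{equation}
where the $W_\beta$ are finitely many subspaces, each contracted to the origin by a one-parameter subgroup. Kempf \cite{kempf}, Hesselink \cite{hesselink}, Kirwan \cite{kirwan} and Ness \cite{ness} made a canonical choice of the $W_\beta$, and obtained a stratification of $N$ whose strata are governed by semistable points for Levi subgroups. See \cite{king}, \cite{hoskins} for the version that depends on a character of $G$.

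Domokos \cite{domokos} constructed a quantum deformation of the variety of nilpotent matrices. It is the quotient of the reflection equation algebra by its coinvariants of positive degree. His argument rests on Kostant's theorems, which are special to the adjoint action; for their quantum analogues see also \cite{jl}, \cite{ay}. For several other actions of quantum groups, generators of the invariants are known \cite{lzz}. As far as we know, however, there has been no quantum counterpart of (\ref{eq:classical}). The obstacle is already visible in \cite{domokos}: quantum algebras have too few characters, whereas the classical proofs of (\ref{eq:classical}) begin by choosing a point. For rings of differential operators, McGerty and Nevins \cite{mn1}, \cite{mn2} use the classical strata of the cotangent bundle through the singular support. A general comodule algebra comes with no such commutative variety.

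We show that no commutativity is needed. Throughout, $k$ is a field of characteristic zero, and $q\in k^\times$ is either $1$ or not a root of unity. Further, $G$ is a split connected reductive group, and $\funqg$ is its standard quantum coordinate ring (the ordinary one if $q=1$). The letter $A$ stands for a right $\funqg$--comodule algebra which is left and right noetherian. Nothing else is assumed about $A$. Since $A$ may be simple, the nullcone has to be described by the modules supported on it.

\begin{definition}\label{def:null}
{\rm An {\it $(A,G)$--module} is a finitely generated left $A$--module $M$ with a coaction of $\funqg$ such that $A\otimes M\to M$ is a comodule map. Let $\chi$ be a character of $G$. We say that $M$ is {\it null} (with respect to $\chi$) if each element of $M$ is killed by the semi-invariants of weight $n\chi$ in $A$, for all sufficiently large $n$.}
\end{definition}

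A grading on $A$ is taken into account by adding a factor ${\mathbb{G}}_m$ to the group and letting $\chi$ be the projection onto it. For $A=\mc[W]$ the null modules are then the graded equivariant coherent sheaves supported on $N$.

To a one-parameter subgroup $\beta$ we attach an $(A,G)$--module $S_\beta$, which for $A=\mc[W]$ is the coordinate ring of $G\cdot W_\beta$. It is the image of an orbit map as in \cite{dfl}, \cite{domokos}, with a cyclic module in the role of the point. Theorem~\ref{thm:main1} says that all null modules are built from finitely many of the $S_\beta$, and Theorem~\ref{thm:main2} arranges them into strata. The simple objects on a stratum are classified in Section~\ref{sec:simple}. Sections~\ref{sec:deformations} and \ref{sec:nilpotent} return to quantum deformations in the sense of \cite{domokos}.

The proofs replace points by highest weight vectors. Classically, highest weights describe the moment polytope \cite{ness}, \cite{brion}, and the optimal one-parameter subgroup is read off from its point nearest to the origin. We first show that the two chain conditions alone force the highest weights of $(A,G)$--modules to lie near finitely many rational cones. The central step is Proposition~\ref{prop:key}. Near the nearest point, it converts a bound on {\it highest} weights into the vanishing of an ideal defined by a bound on {\it all} weights. It serves as a substitute for the local structure theorem of \cite{blv}.

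\section{Main results}\label{sec:main}

We recall the necessary notation; see \cite{jantzen} for background. Let $X$ be the character lattice of a maximal torus, and let $\alpha_i$ ($i\in I$) be the simple roots, with reflections $s_i$. Fix a positive definite rational inner product $(\,,\,)$ on $X_\mq$, invariant under the Weyl group. It identifies rational one-parameter subgroups with elements of $X_\mq$.

A comodule over $\funqg$ is a direct sum of the simple comodules $V(\lambda)$, with $\lambda\in X$ dominant. It is graded by $X$, and it is a module over the algebra $U$ generated by the usual $E_i,F_i,K_i^{\pm1}$, where
\[\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i .\]
(For $q=1$ put $K_i=1$.) The Hopf subalgebra generated by the $E_i$ and $K_i^{\pm1}$ is denoted by $U^+$. For a comodule $M$ we write $M_\mu$ for its weight spaces, with $M_\mu=0$ when $\mu\notin X$, and $M^+$ for the space of vectors killed by all $E_i$. Thus $A^+$ is an $X$--graded algebra, $M^+$ is a graded $A^+$--module for each $(A,G)$--module $M$, and $A^+_{n\chi}$ is the space of semi-invariants of weight $n\chi$. The {\it core} of a subspace of a comodule is the largest subcomodule contained in it. The core of a left ideal of $A$ is a left ideal.

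Let $\beta\in X_\mq$ be dominant. We call $(\beta,\mu)$ the {\it level} of the weight $\mu$. The sums of the weight spaces of level $c$, of level less than $c$, and so on, are denoted by $M^c$, $M^{<c}$, and so on. Put $I_\beta=\{i\in I\mid(\beta,\alpha_i)=0\}$, and let $L=L_\beta$ be the corresponding Levi subgroup. A weight vector is {\it $L$--primitive} if it is killed by the $E_i$ with $i\in I_\beta$. The left ideal $AA^{<0}$ is stable under these $E_i$ and under all $F_i$. Define
\[Y_\beta=A/AA^{<0},\qquad Z_\beta=Y_\beta^{0},\qquad J_\beta=\core(AA^{<0}),\qquad S_\beta=A/J_\beta .\]
Here $Z_\beta$ is a quotient algebra of $A^0$ and an ${\mathcal{F}}_q(L)$--comodule algebra; in the setting of \cite{blpw} it is known as the $B$--algebra. For commutative $A$, the spaces $Y_\beta$ and $Z_\beta$ are the coordinate rings of the attracting scheme and of the fixed scheme of $\beta$. The module $S_\beta$ is the image of the {\it orbit map}
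\[A\longrightarrow A\otimes\funqg\longrightarrow Y_\beta\otimes\funqg .\]
Since $AA^{<0}$ is stable under the $F_i$, we have
\begin{equation}\label{eq:core}
J_\beta^+=A^+\cap AA^{<0}.
\end{equation}

\begin{definition}\label{def:label}
{\rm A non-zero dominant $\beta\in X_\mq$ is {\it admissible} if $(\beta,\chi+\beta)=0$. It is a {\it label} if in addition $Z_\beta$ contains non-zero $L_\beta$--semi-invariants of weight $n(\chi+\beta)$ for infinitely many $n\in\mn$. The set of labels is denoted by $\calb$.}
\end{definition}

For $A=\mc[W]$ this is the criterion of Kirwan and Ness for $\beta$ to index a non-empty stratum. If $M$ is an $(A,G)$--module and $V$ is a finite dimensional comodule, then $M\otimes V$ is an $(A,G)$--module, with $A$ acting on the first factor.

\begin{theorem}\label{thm:main1}
Let $A$ be any noetherian $\funqg$--comodule algebra and $\chi$ a character of $G$. Then $\calb$ is finite. An $(A,G)$--module is null if and only if it has a finite filtration in which each factor is a quotient of $S_\beta\otimes V$, for some $\beta\in\calb$ and some simple comodule $V$.
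\end{theorem}

Write $\fn$ for the left ideal of $A$ generated by the semi-invariants of weights $n\chi$, $n>0$. For $A=\mc[W]$, part (i) of the next statement is (\ref{eq:classical}).

\begin{corollary}\label{cor:ideals}
\begin{itemize}
\item[(i)] The ideal $\Ann(A/\fn)$ is contained in $\bigcap_{\beta\in\calb}\Ann(S_\beta)$, and contains a power of it.
\item[(ii)] If $A$ is a domain, then $\fn=0$ if and only if the orbit map $A\to Y_\beta\otimes\funqg$ is injective for some $\beta\in\calb$.
\end{itemize}
\end{corollary}

Number the labels $\beta_1,\ldots,\beta_s$ so that $|\beta_1|\leq\cdots\leq|\beta_s|$. Let $\caln_j$ be the category of $(A,G)$--modules having a filtration as in Theorem~\ref{thm:main1} which involves only $\beta_j,\ldots,\beta_s$. So $\caln_1$ consists of the null modules, and $\caln_{s+1}=0$. Denote by $\Ind$ the induction functor from the (quantum) Borel subgroup belonging to the $F_i$, and put $T_\beta=\Ind Y_\beta$. The adjunction map $A\to T_\beta$ identifies $S_\beta$ with a submodule of $T_\beta$.

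\begin{theorem}\label{thm:main2}
The categories $\caln_1\supset\cdots\supset\caln_{s+1}$ are distinct, and each is closed under submodules, quotients and extensions. For $\beta=\beta_j$, the module $T_\beta$ is finitely generated and belongs to $\caln_j$, whereas $T_\beta/S_\beta$ belongs to $\caln_{j+1}$.
\end{theorem}

The quotient categories $\caln_j/\caln_{j+1}$ are the {\it strata} of the quantum nullcone. Classically $T_\beta$ is the ring of functions on $G\times_PW_\beta$, where $P$ is the parabolic subgroup of $\beta$. The last assertion of the theorem corresponds to the fact that $G\times_PW_\beta\to G\cdot W_\beta$ is an isomorphism over the stratum.

\section{Proofs}\label{sec:proofs}

The first four statements concern an arbitrary $X$--graded ring $H$ with the ascending chain condition on graded left ideals and on graded right ideals. Modules over graded rings are graded here, and the word noetherian refers to graded submodules. We write $\supp Q=\{\mu\mid Q_\mu\neq0\}$ and $Q_\Gamma=\bigoplus_{\mu\in\Gamma}Q_\mu$. For a function $\ell$ on $X$, symbols such as $Q_{\ell<0}$ have the obvious meaning.

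\begin{lemma}\label{lemma:veronese}
Let $Q$ be a finitely generated left or right $H$--module and $\mu,\gamma_1,\ldots,\gamma_t\in X$. For $a\in\mn^t$ put $\gamma(a)=\sum a_j\gamma_j$. Then the $\mn^t$--graded ring $\bigoplus_aH_{\gamma(a)}$ is noetherian, and $\bigoplus_aQ_{\mu+\gamma(a)}$ is finitely generated over it. The same holds for $H_\Gamma$ and $Q_{\mu+\Gamma}$, for any finitely generated submonoid $\Gamma$ of $X$.
\end{lemma}

\begin{proof}
Adjoin central variables $z_1,\ldots,z_t$, where $z_j$ has $X$--degree $-\gamma_j$. By the Hilbert basis theorem, $Q[z]$ is a noetherian $(X\times\mn^t)$--graded $H[z]$--module. The ring and the module in question are $H[z]_0$ and $Q[z]_\mu$. A submodule of $Q[z]_\mu$ is the degree $\mu$ part of the $H[z]$--module it generates, so the chain condition is inherited. Setting $z_j=1$ gives the last assertion.
\end{proof}

The compactness argument below is borrowed from the proof in \cite{sikora} that universal Gr\"obner bases exist.

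\begin{lemma}\label{lemma:signs}
\begin{itemize}
\item[(i)] For each real linear form $\ell$ on $X_\mr$ there are $\delta_1,\ldots,\delta_t\in X$ with $\ell(\delta_j)>0$, such that $\supp Q\subset\supp Q_{\ell=0}+\sum\mn\delta_j$ for every quotient $Q$ of $H/HH_{\ell<0}$.
\item[(ii)] There is a finite set $\Xi\subset X$ such that the left ideal $HH_{\ell<0}$ depends only on the signs of the numbers $\ell(\xi)$, $\xi\in\Xi$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The {\it right} ideal $H_{\ell>0}H$ has finitely many homogeneous generators $b_j$, of degrees $\delta_j$ with $\ell(\delta_j)>0$. If $\ell(\mu)>0$, then $Q_\mu=\sum b_jQ_{\mu-\delta_j}$. Since $\ell\geq0$ on $\supp Q$, repeated subtraction of the $\delta_j$ leads from any point of $\supp Q$ to a point of $\supp Q_{\ell=0}$.

(ii) Consider the odd functions $\epsilon:X\to\{-1,0,1\}$ for which $\{\epsilon\geq0\}$ is closed under addition. They form a closed subset of the compact space $\{-1,0,1\}^X$, containing the sign of every $\ell$. It is sufficient to show that $\epsilon\mapsto HH_{\epsilon<0}$ is locally constant.

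We claim that the support of $Q=H/HH_{\epsilon<0}$ lies in the monoid generated by a finite subset $\Xi_1$ of $\{\epsilon\geq0\}$. This is clear if $\epsilon=0$. Otherwise $X/\epsilon^{-1}(0)$ is a non-zero finitely generated ordered group. Its quotient by the largest proper convex subgroup is archimedean, so it embeds in $\mr$. This gives a form $\ell\neq0$ such that $\ell(\mu)>0$ implies $\epsilon(\mu)=1$. Now $Q$ is a quotient of $H/HH_{\ell<0}$, and $Q_{\ell=0}$ is a quotient of $H'/H'H'_{\epsilon<0}$, where $H'=H_{\ell=0}$. The ring $H'$ is noetherian by Lemma~\ref{lemma:veronese}, and it is graded by a lattice of smaller rank. The claim follows from (i) by induction on the rank.

The {\it left} ideal $HH_{\epsilon<0}$ equals $HH_{\Xi_2}$ for a finite subset $\Xi_2$ of $\{\epsilon<0\}$. Suppose that $\epsilon'$ agrees with $\epsilon$ on $\Xi_1\cup\Xi_2$. Agreement on $\Xi_2$ gives $HH_{\epsilon<0}\subset HH_{\epsilon'<0}$. Agreement on $\Xi_1$ gives $Q_{\epsilon'<0}=0$, which is the reverse inclusion.
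\end{proof}

\begin{lemma}\label{lemma:walk}
Let $Q$ be a non-zero left $H$--module and $\gamma_1,\ldots,\gamma_t\in X$. Suppose that, for each $j$, no non-zero homogeneous element of $Q$ is killed by all the $H_{n\gamma_j}$ with $n>0$. Then the cone spanned by the $\gamma_j$ lies within bounded distance of $\supp Q$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:veronese} there is a $d$ such that each $\bigoplus_{n>0}H_{n\gamma_j}$ is generated in degrees $n\leq d$ as a left ideal of $\bigoplus_{n\geq0}H_{n\gamma_j}$. So for $\mu\in\supp Q$ and any $j$, we have $\mu+n\gamma_j\in\supp Q$ for some $1\leq n\leq d$. Start from a fixed $\mu_0\in\supp Q$ and take such steps, first along $\gamma_1$, then along $\gamma_2$, and so on. In this way we come within $d\sum|\gamma_j|$ of any point $\mu_0+\sum x_j\gamma_j$ with $x_j\geq0$.
\end{proof}

\begin{proposition}\label{prop:cones}
There is a finite set $\Sigma$ of rational polyhedral cones, depending only on $H$, such that the support of every non-zero finitely generated left $H$--module $Q$ is at finite Hausdorff distance from a union $C(Q)$ of members of $\Sigma$.
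\end{proposition}

\begin{proof}
Cover $X$ by the orthants of a basis. By Lemma~\ref{lemma:veronese} we may assume that $H$ and $Q$ are supported in one orthant. By a limit direction of $Q$ we mean a limit of vectors $t_n\mu_n$, where $\mu_n\in\supp Q$, $t_n>0$ and $t_n\to0$. The following conditions on a real linear form $\ell$ are equivalent:
\begin{itemize}
\item[(a)] $\ell$ is bounded below on $\supp Q$;
\item[(b)] $\ell\geq0$ on all limit directions of $Q$;
\item[(c)] $Q$ has a finite filtration whose factors are shifted quotients of $H/HH_{\ell<0}$.
\end{itemize}
Clearly (c) implies (a), and (a) implies (b). Assume (b). This condition passes to quotients of $Q$, so to obtain (c) it suffices to find a non-zero homogeneous element killed by $H_{\ell<0}$. Write $HH_{\ell<0}=HH_\Gamma$ with $\Gamma\subset\{\ell<0\}$ finite. If there were no such element, we would get a sequence $\mu_n\in\supp Q$ with $\mu_{n+1}-\mu_n\in\Gamma$. An accumulation point of $\mu_n/n$ would then violate (b).

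Let $D(Q)$ be the set of these forms $\ell$. It is a closed convex cone by (b). By (c) and Lemma~\ref{lemma:signs} (ii), it is a union of cells of a fixed finite rational hyperplane arrangement. Hence $D(Q)$ and its dual cone $\sigma(Q)$ are rational polyhedral, and only finitely many cones occur. Note that $\sigma(Q)$ lies in the orthant, so it is spanned by its extremal rays.

Every non-zero module has a non-zero submodule for which $\sigma$ is minimal. Passing to the factors of a finite filtration, we may therefore assume that $\sigma(Q')=\sigma(Q)$ for all non-zero submodules $Q'$ of $Q$. We show that in this case $C(Q)=\sigma(Q)$ will do. Applying (a) to finitely many generators of $D(Q)$, we see that $\supp Q$ lies in a polyhedron with recession cone $\sigma(Q)$, hence within bounded distance of $\sigma(Q)$.

For the other direction we check the hypothesis of Lemma~\ref{lemma:walk} for the primitive vector $\rho$ on an extremal ray of $\sigma(Q)$. Suppose that $m\neq0$ is homogeneous and $H_{n\rho}m=0$ for all $n>0$. By the right-handed version of Lemma~\ref{lemma:veronese}, for each $\mu$ we have $H_{\mu+n\rho}m=0$ when $n\gg0$. As $\supp Hm$ lies in the orthant, it meets each coset of $\mz\rho$ in a finite set. The facet $D(Q)\cap\rho^\perp$ spans $\rho^\perp$, so it contains an $\ell$ with $X\cap\ker\ell=\mz\rho$. Filter $Hm$ as in (c), and apply Lemma~\ref{lemma:signs} (i) to the factors. We find that $\supp Hm$ lies in the sum of a finite set and $\sum\mn\delta_j$, where $\ell(\delta_j)>0$. Thus $\ell$ is an interior point of $D(Hm)=D(Q)$, a contradiction.
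\end{proof}

The closed cone $C(Q)$ is determined by $Q$; we put $C(0)=\emptyset$. For a submodule $Q'$ we have $C(Q)=C(Q')\cup C(Q/Q')$. By the pigeonhole principle, for $p\in X_\mq$,
\begin{equation}\label{eq:ray}
p\notin C(Q)\quad\Longleftrightarrow\quad\mbox{for each }\mu\in X,\ \ Q_{\mu+np}=0\mbox{ when }n\gg0.
\end{equation}

We shall apply this to $H=A^+$. The next proof combines the transfer principle \cite{grosshans} with the normalizing sequences familiar from quantum coordinate rings \cite{bg}.

\begin{lemma}\label{lemma:noetherian}
The graded ring $A^+$ is left and right noetherian, and $M^+$ is a finitely generated $A^+$--module for every $(A,G)$--module $M$.
\end{lemma}

\begin{proof}
A finite extension of $k$ affects neither the hypothesis nor the conclusion. So we may assume that the braiding $\psi$ of the category of comodules is defined. For weight vectors $v\in V$ and $v'\in V'$ it satisfies
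\begin{equation}\label{eq:braiding}
\psi(v\otimes v')\in k^\times\,v'\otimes v+V'\otimes\textstyle\sum_iU^+E_iv,
\end{equation}
see Chapter 7 of \cite{jantzen}. Choose generators $\lambda_1,\ldots,\lambda_t$ of the monoid of dominant weights. For $a\in\mn^t$ let $\Omega_a$ be the simple comodule with lowest weight $-\lambda(a)=-\sum a_j\lambda_j$, and fix a lowest weight vector $u_a$. Then $\Omega=\bigoplus_a\Omega_a$ is a comodule algebra in a unique way with $u_au_b=u_{a+b}$. Form the braided tensor product algebra $\widehat A=A\otimes\Omega$, in which $\psi$ is used to move $\Omega$ past $A$. In the same manner $\widehat M=M\otimes\Omega$ is a finitely generated $\widehat A$--module.

The algebra $\Omega$ is generated by its part of total degree one. Take a basis $\omega_1,\omega_2,\ldots$ of this part consisting of homogeneous weight vectors, ordered so that each $E_i\omega_j$ is a combination of earlier ones. The multiplication $\Omega_a\otimes\Omega_b\to\Omega_{a+b}$ is a non-zero multiple of $\psi$ followed by multiplication, since the target has multiplicity one in the source. Therefore (\ref{eq:braiding}) shows that $\omega_j$ is normal in $\widehat A$ modulo $\omega_1,\ldots,\omega_{j-1}$. The quotient by all the $\omega_j$ is $A$. An $\mn$--graded ring is noetherian if it is so modulo a normal homogeneous element of positive degree (Lemma 8.2 of \cite{atv}; its proof does not use connectedness). Thus $\widehat A$ is left and right noetherian.

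By complete reducibility, a module of coinvariants in $\widehat M$, over the coinvariants of $\widehat A$, is the coinvariant part of the $\widehat A$--module it generates. So such modules satisfy the chain condition. Taking the coefficient of $u_a$ identifies the coinvariants of $M\otimes\Omega_a$ with $M^+_{\lambda(a)}$. By (\ref{eq:braiding}), this identification respects products of homogeneous elements up to non-zero scalars. Hence the graded submodules of $M^+$ satisfy the chain condition. Right ideals of $A^+$ are treated in the same way.
\end{proof}

From now on $\Sigma$ is the set of cones attached to $A^+$, and $C(M)$ stands for $C(M^+)$. It consists of dominant vectors. For a finite dimensional comodule $V$, each highest weight of $M\otimes V$ is a highest weight of $M$ plus a weight of $V$. Hence $C(M\otimes V)\subset C(M)$.

Given a dominant $p\in X_\mq$, put
\[R_n=A^+_{np},\qquad R=\textstyle\bigoplus_{n\geq0}R_n,\]
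the sum being external. This ring is noetherian by Lemmas~\ref{lemma:veronese} and \ref{lemma:noetherian}. An element of a left or right $R$--module is called {\it torsion} (or {\it $p$--torsion}) if it is killed by $R_n$ for $n\gg0$. Since the ideals $R_{\geq n}$ are finitely generated on both sides, an element that is torsion modulo a torsion submodule is itself torsion. A finitely generated graded torsion module vanishes in large degrees.

\begin{lemma}\label{lemma:ore}
Let $\Theta_n\subset A_{\mu+np}$ $(n\geq0)$ be subspaces with $\Theta_nR_m\subset\Theta_{n+m}$, all killed by the monomials of a fixed length $h$ in the $E_i$. Then $\Theta=\bigoplus\Theta_n$ is a finitely generated right $R$--module. In particular, for any $n_0$ we have $\Theta_n=\sum_{m\geq n_0}\Theta_{n-m}R_m$ when $n\gg0$.
\end{lemma}

\begin{proof}
It is enough to treat the largest such module $\Theta(\mu,h)$, and $\Theta(\mu,0)=0$. For $h>0$, the map $a\mapsto(E_ia)_{i\in I}$ to $\bigoplus_i\Theta(\mu+\alpha_i,h-1)$ is right $R$--linear. Its kernel $\bigoplus_nA^+_{\mu+np}$ is finitely generated by Lemmas~\ref{lemma:veronese} and \ref{lemma:noetherian}. Now use induction on $h$.
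\end{proof}

For a weight vector $a\in A$ the lemma applies to $RaR=\bigoplus_n\sum_mR_maR_{n-m}$, because $E_i(faf')=(K_if)(E_ia)f'$ for $f,f'\in A^+$.

\begin{lemma}\label{lemma:torsion}
The $p$--torsion elements of an $(A,G)$--module $M$ form an $(A,G)$--submodule $\tau_pM$. We have $\tau_pM=M$ if and only if $p\notin C(M)$.
\end{lemma}

\begin{proof}
The space $\tau_pM$ is graded. Let $m$ be a weight vector with $R_{\geq n_0}m=0$, and let $f\in R_n$ with $n$ large. For $a\in A$, Lemma~\ref{lemma:ore} gives $R_na\subset AR_{\geq n_0}$ when $n\gg0$, so $am$ is torsion. The identity $E_i(fm)=(K_if)E_im$ shows that $E_im$ is torsion. Finally, $F_if$ lies in $\Theta(-\alpha_i,2)_n\subset AR_{\geq n_0}$, so $fF_im=F_i(fm)-(F_if)K_i^{-1}m=0$.

If $p\notin C(M)$, then $M^+\subset\tau_pM$ by (\ref{eq:ray}), whence $\tau_pM=M$. Conversely, let $M$ be torsion and generated by a finite dimensional subcomodule $V$. The left ideal $\Ann V$ is a subcomodule of $A$, and it contains some $R_{\geq n_0}$. By Lemma~\ref{lemma:ore} it contains $A^+_{\mu+np}$ for each $\mu$ and $n\gg0$. So $p\notin C(A/\Ann V)$. As $M$ is a quotient of $(A/\Ann V)\otimes V$, we get $p\notin C(M)$.
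\end{proof}

In particular, $M$ is null if and only if $\chi\notin C(M)$. Call a non-zero $(A,G)$--module $M$ {\it pure} if $C(M')=C(M)$ for all its non-zero submodules $M'$. Since $\Sigma$ is finite, every non-zero $(A,G)$--module has a pure submodule, and hence a finite filtration with pure factors.

\begin{lemma}\label{lemma:pure}
If $M$ is pure, then $\tau_pM=0$ for all rational $p\in C(M)$, and $C(M)$ is convex.
\end{lemma}

\begin{proof}
The first assertion holds because $p\notin C(\tau_pM)$. So Lemma~\ref{lemma:walk} applies to $M^+$ and any two lattice points of $C(M)$, and the cone they span lies in $C(M)$. Rational points are dense in the closed set $C(M)$, so it is convex.
\end{proof}

Now fix an admissible $\beta$, and take $p=\chi+\beta$. Then $p$ is dominant of level $0$, and $(p,\alpha_i)=0$ exactly for $i\in I_\beta$. Therefore each $f\in R_n$ is $L$--semi-invariant, and
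\[Uf=kf\oplus(Uf)^{<0}.\]

\begin{lemma}\label{lemma:tensor}
Let $Q$ be a comodule.
\begin{itemize}
\item[(i)] An element of $(Q\otimes V(\lambda))^+$ is determined by its coefficient at the highest weight vector of $V(\lambda)$.
\item[(ii)] Let $y\in Q$ be $L$--primitive. For $n\gg0$ and all non-zero $f\in R_n$, there is a highest weight vector in $y\otimes f+Q\otimes(Uf)^{<0}$, and there is one in $f\otimes y+(Uf)^{<0}\otimes Q$.
\end{itemize}
\end{lemma}

\begin{proof}
A highest weight vector in $Q\otimes V(\lambda)$ or in $V(\lambda)\otimes Q$ is the same as a graded $U^+$--map to $Q$ from a shift of the appropriate dual of $V(\lambda)$. Over the $E_i$, this dual is generated by its lowest weight vector, with the $E_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$ as defining relations. So taking the coefficient of the highest weight vector of $V(\lambda)$ is a bijection onto the set of $y\in Q$ killed by all these powers. Take $\lambda=np$ and fix $y$. For $i\in I_\beta$ the condition reads $E_iy=0$, and for the other $i$ it holds when $n$ is large.
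\end{proof}

\begin{proposition}\label{prop:key}
Let $\beta$ be admissible, $p=\chi+\beta$, and $\fa=\core(A^{<0})$.
\begin{itemize}
\item[(i)] The $(A,G)$--module $J_\beta/A\fa$ is $p$--torsion.
\item[(ii)] If $a\in A$ is $L$--primitive, then $R_na\subset A^++AA^{<0}$ for $n\gg0$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) The subcomodule $\fb=\core(A^{\leq0})$ is a subalgebra of $A$. It contains $\fa$ as an ideal, and it contains each $UR_n$. All highest weights of the comodule algebra $B=\fb/\fa$ have level $0$, and $B=B^0\oplus B^{<0}$. The quotient $\widetilde S=A/A\fa$ is a right $B$--module.

{\it Step 1. If a highest weight vector $x\in\widetilde S$ lies in $\widetilde SB^{<0}$, then $xR_n=0$ for $n\gg0$.}

Let $Q$ be the kernel of the multiplication map $\widetilde S\otimes B\to\widetilde S$. It is a subcomodule and a right $B$--submodule. By complete reducibility for $L$, the vector $x$ is the image of an $L$--primitive $\xi\in\widetilde S\otimes B^{<0}$ of the same weight. Then $y=x\otimes1-\xi$ is an $L$--primitive vector of $Q$. Let $f\in R_n$ with $n\gg0$, and let $\bar f$ be its image in $B$. Apply Lemma~\ref{lemma:tensor} (ii) to $y$, and then the action map $Q\otimes\fb\to Q$. We obtain $\zeta\in Q^+$ with
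\[\zeta\equiv y\bar f\equiv x\otimes\bar f\pmod{\widetilde S\otimes B^{<0}}.\]
Thus $\zeta-x\otimes\bar f$ lies both in $(\widetilde S\otimes B)^+$ and in $\widetilde S\otimes B^{<0}$. The highest weight vectors of $B$ have level $0$, so this element is zero by Lemma~\ref{lemma:tensor} (i). Hence $x\otimes\bar f\in Q$, that is, $xf=0$.

{\it Step 2. If $y\in A^{<0}$, then $yR_n\subset A\fb^{<0}$ for $n\gg0$.}

Suppose first that $y$ is $L$--primitive, and let $f\in R_n$ with $n\gg0$. By Lemma~\ref{lemma:tensor} (ii), $yf$ is congruent modulo $A\fb^{<0}$ to an element of $A^+$ of negative level. Such an element lies in $\fa\subset\fb^{<0}$. The general case follows by applying the $F_i$ with $i\in I_\beta$. Indeed, these preserve $A\fb^{<0}$ and satisfy $F_i(yf)=(F_iy)f$.

{\it Step 3.} Put $M=J_\beta/A\fa$. By (\ref{eq:core}),
\[M^+=(A^+\cap AA^{<0})/(A^+\cap A\fa),\]
and both spaces on the right are stable under right multiplication by $R$. Let $x\in M^+$ be a weight vector. By Step 2, $xf\in\widetilde SB^{<0}$ for $f\in R_n$ with $n\gg0$. So by Step 1 these elements $xf$ are torsion in the {\it right} $R$--module $M^+$, and therefore so is $x$. On the other hand, $\bigoplus_nM^+_{\mu+np}$ is a subquotient of the finitely generated right $R$--module $\bigoplus_nA^+_{\mu+np}$. Consequently it vanishes in large degrees. Thus $p\notin C(M)$ by (\ref{eq:ray}), and Lemma~\ref{lemma:torsion} shows that $M$ is torsion as a {\it left} module.

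(ii) The homogeneous elements of $RaR$ are $L$--primitive. Those lying in $A^++AA^{<0}$ form a graded right $R$--submodule. The quotient of $RaR$ by it is torsion by Lemma~\ref{lemma:tensor} (ii), and it is finitely generated by Lemma~\ref{lemma:ore}. So it vanishes in large degrees.
\end{proof}

\begin{proposition}\label{prop:kempf}
Let $M$ be a pure null module. Let $p$ be the point of $C(M)$ nearest to $\chi$, and $\beta=p-\chi$. Then $\beta$ is a label, and the levels of the highest weights of $M$ have a minimum $c$. Moreover, $J_\beta V=0$ for every simple subcomodule $V\subset M$ whose highest weight has level $c$.
\end{proposition}

\begin{proof}
The cone $C(M)$ is convex and does not contain $\chi$. Hence $p$ is unique, $\beta\neq0$, $(\beta,p)=0$, and $(\beta,\cdot)\geq0$ on $C(M)$. The point $p$ is rational, being the projection of $\chi$ to the span of a face of a member of $\Sigma$. Since $p$ is dominant and $\chi$ is orthogonal to the roots, $\beta$ is dominant. So $\beta$ is admissible. The highest weights of $M$ lie within bounded distance of $C(M)$, and levels form a discrete set. Thus $c$ exists.

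The subcomodule $\fa V$ of $M$ has all its weights of level less than $c$, so it is zero. Therefore $J_\beta V$ is a quotient of $(J_\beta/A\fa)\otimes V$, and it is $p$--torsion by Proposition~\ref{prop:key} (i). But $\tau_pM=0$ by Lemma~\ref{lemma:pure}, so $J_\beta V=0$.

For the same reason $R_nV\neq0$ for infinitely many $n$. For these $n$ we have $R_n\not\subset J_\beta$. By (\ref{eq:core}), the image of $R_n$ in $Z_\beta$ is then a non-zero space of $L$--semi-invariants of weight $np$.
\end{proof}

This $\beta$ is optimal in the sense of Kempf. Indeed, suppose that $\beta'\neq0$ is dominant and $J_{\beta'}$ kills a non-zero subcomodule of $M$. Then $(\beta',\cdot)\geq0$ on $C(M)$ by purity. Evaluating at $p$ gives $-(\beta',\chi)/|\beta'|\leq|\beta|$, with equality only if $\beta'$ is a positive multiple of $\beta$.

We turn to induction. Recall that $\Ind$ is right adjoint to the restriction of comodules to the Borel subgroup, whose comodules are the locally finite $X$--graded modules over the algebra generated by the $F_i$. We use three standard facts; see \cite{apw}, \cite{aw}, and \cite{rags} for $q=1$. The derived functors $R^j\Ind$ vanish when $j$ exceeds the number of positive roots. They preserve finite dimensionality. Finally, $R^j\Ind(M\otimes Q)\cong M\otimes R^j\Ind Q$ naturally, when $M$ is an $\funqg$--comodule.

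\begin{lemma}\label{lemma:induction}
Let $\beta$ be dominant. Let $Q$ be a finitely generated $X$--graded $A$--module with a compatible locally finite action of the parabolic subalgebra of $U$ generated by all $F_i,K_i^{\pm1}$ and the $E_i$, $i\in I_\beta$. Assume that $Q^{<c}=0$. Then $\Ind Q$ is an $(A,G)$--module. The evaluation map $\Ind Q\to Q$ embeds $(\Ind Q)^+_\lambda$ into the space of $L$--primitive vectors of weight $\lambda$ in $Q$. This embedding is onto if $\lambda$ is dominant and $(\beta,s_i\lambda)\leq c$ for all $i\notin I_\beta$.
\end{lemma}

\begin{proof}
The tensor identity makes each $R^j\Ind Q$ an equivariant $A$--module, and evaluation is $A$--linear. We prove by descending induction on $j$ that $R^j\Ind Q$ is finitely generated, for all finitely generated $Q$ equivariant under the Borel subgroup. Choose an equivariant exact sequence $0\to Q'\to A\otimes V\to Q\to0$, where $V$ is a finite dimensional comodule for the Borel subgroup. It yields the exact sequence
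\[A\otimes R^j\Ind V\longrightarrow R^j\Ind Q\longrightarrow R^{j+1}\Ind Q',\]
whose outer terms are finitely generated. Hence so is the middle one.

By adjunction, for dominant $\lambda$ evaluation identifies $(\Ind Q)^+_\lambda$ with the set of $y\in Q_\lambda$ killed by all $F_i^{\langle\lambda,\alpha_i^\vee\rangle+1}$. For $i\in I_\beta$ this condition is equivalent to $E_iy=0$. For $i\notin I_\beta$ the vector $F_i^{\langle\lambda,\alpha_i^\vee\rangle+1}y$ has weight $s_i\lambda-\alpha_i$, so it vanishes if $(\beta,s_i\lambda)\leq c$.
\end{proof}

For admissible $\beta$ and $p=\chi+\beta$ we have $(\beta,s_ip)<0$ whenever $i\notin I_\beta$. So the lemma gives
\begin{equation}\label{eq:semi}
(T_\beta)^+_{np}=\{L\mbox{--semi-invariants of weight }np\mbox{ in }Z_\beta\}.
\end{equation}
It also shows that $C(S_\beta)$ and $C(T_\beta)$ lie in the half-space $(\beta,\cdot)\geq0$. The unique point of this half-space nearest to $\chi$ is $p$.

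\begin{proofof}{Theorem~\ref{thm:main1}}
If $\beta$ is a label, then $\chi+\beta\in C(T_\beta)$ by (\ref{eq:semi}) and (\ref{eq:ray}). By the preceding remark, $\chi+\beta$ is then the point nearest to $\chi$ in some member of $\Sigma$. Hence $\calb$ is finite.

Since $(\beta,\chi)=-|\beta|^2<0$, we have $\chi\notin C(S_\beta)$. So every module with a filtration of the stated kind is null. Conversely, a non-zero null module has a pure submodule. By Proposition~\ref{prop:kempf} it therefore contains a simple subcomodule $V$ with $J_\beta V=0$ for some $\beta\in\calb$. The submodule $AV$ is a quotient of $S_\beta\otimes V$. Divide by it and repeat; the process stops because $A$ is noetherian.
\end{proofof}

\begin{proofof}{Corollary~\ref{cor:ideals}}
A semi-invariant of weight $n\chi$, $n>0$, has negative level for every label $\beta$. Hence $\fn\subset J_\beta$. This gives the inclusion in (i) and the implication from right to left in (ii). The module $A/\fn$ is null by Lemma~\ref{lemma:torsion}, since its generator is $\chi$--torsion. The intersection of the $\Ann(S_\beta)$ kills each factor of the filtration given by Theorem~\ref{thm:main1}, which proves (i). If $\fn=0$, the first step of the filtration gives a non-zero $V\subset A$ with $J_\beta V=0$. In a domain this forces $J_\beta=0$.
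\end{proofof}

\begin{proofof}{Theorem~\ref{thm:main2}}
Put $p_0=\chi$ and $p_l=\chi+\beta_l$. We claim that
\begin{equation}\label{eq:strata}
M\in\caln_j\quad\Longleftrightarrow\quad p_0,\ldots,p_{j-1}\notin C(M).
\end{equation}
For $l\geq j$ the half-space $(\beta_l,\cdot)\geq0$ contains none of these points, because they differ from $p_l$ and are at least as close to $\chi$. This gives one implication. Conversely, if $M$ is pure and satisfies the condition on the right, then its label from Proposition~\ref{prop:kempf} is $\beta_l$ with $l\geq j$. So the proof of Theorem~\ref{thm:main1} yields the other implication.

The closure properties follow from (\ref{eq:strata}). For $\beta=\beta_j$ the module $T_\beta$ is finitely generated by Lemma~\ref{lemma:induction}. It lies in $\caln_j$ and not in $\caln_{j+1}$, as $C(T_\beta)$ lies in the half-space $(\beta,\cdot)\geq0$ and contains $p_j$. A highest weight vector $x\in T_\beta$ evaluates to an $L$--primitive vector of $Y_\beta$, which lifts to an $L$--primitive $a\in A$. Evaluation is injective on $T_\beta^+$, so Proposition~\ref{prop:key} (ii) gives $R_nx\subset S_\beta$ for $n\gg0$. Hence $T_\beta/S_\beta$ is $p_j$--torsion by Lemma~\ref{lemma:torsion}, and it lies in $\caln_{j+1}$.
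\end{proofof}

\section{Simple objects on a stratum}\label{sec:simple}

Classically, a stratum is built from the points of the fixed locus of $\beta$ that are semistable for $L$. We now prove the corresponding statement for modules. Fix $\beta=\beta_j$, and write $p=\chi+\beta$ and $Z=Z_\beta$. A positive multiple of $p$ is a character of $L$. Let ${\mathcal{Z}}^{\rm ss}_\beta$ be the quotient of the category of $(Z,L)$--modules by those that are null with respect to this character.

\begin{theorem}\label{thm:simple}
There is a canonical bijection between the isomorphism classes of simple objects in $\caln_j/\caln_{j+1}$ and those in ${\mathcal{Z}}^{\rm ss}_\beta$. In particular, a simple null $(A,G)$--module is determined up to isomorphism by a label $\beta$ and a simple object of ${\mathcal{Z}}^{\rm ss}_\beta$.
\end{theorem}

The bijection is constructed as follows. For a comodule $M$ let $M^\flat$ be the $L$--subcomodule generated by $M^+$, that is, the sum of the top levels of the simple subcomodules of $M$. This functor is exact. A vector $m\in M^c$ lies in $M^\flat$ if and only if $U^+m\subset M^c$. Hence $A^\flat$ is a subalgebra of $A$, and it acts on $M^\flat$ when $M$ is an $(A,G)$--module. Put
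\[Z'=(A^\flat)^0/\bigl((A^\flat)^0\cap A\fa\bigr).\]
Suppose that all highest weights of $M$ have level at least $c$. Then $M\in\caln_j$ by (\ref{eq:strata}). The {\it bottom} $b_c(M)=(M^\flat)^c$ is killed by $\fa$, as in the proof of Proposition~\ref{prop:kempf}, so it is an $L$--equivariant $Z'$--module. The functor $b_c$ is exact. In this section torsion means $p$--torsion.

\begin{lemma}\label{lemma:rings}
Restriction along the natural homomorphism $Z'\to Z$ is an equivalence between the categories of $L$--equivariant modules taken modulo torsion. A $(Z,L)$--module is torsion if and only if it is null.
\end{lemma}

\begin{proof}
By (\ref{eq:core}), the $L$--primitive vectors of the kernel of $Z'\to Z$ lie in $J_\beta/A\fa$, hence so does the whole kernel. It is therefore torsion as a left module, by Proposition~\ref{prop:key} (i). Applying the $F_i$, $i\in I_\beta$, to Proposition~\ref{prop:key} (ii) shows that $R_na\subset A^\flat+AA^{<0}$ for any $a\in A$ and $n\gg0$. So the cokernel is also torsion as a left module.

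If a $Z'$--bimodule $Q$ is torsion on the left, then so are all ${\rm Tor}^{Z'}_i(Q,D)$, as one sees from a free resolution of $D$. Thus for each $Z'$--module $D$ the unit $D\to Z\otimes_{Z'}D$ has torsion kernel and cokernel. For a $Z$--module the counit is a left inverse of the unit, so it has the same property. This proves the equivalence. By (\ref{eq:semi}) and Theorem~\ref{thm:main2}, $R_n$ maps onto the $L$--semi-invariants of weight $np$ in $Z$ for $n\gg0$. This proves the last assertion.
\end{proof}

\begin{lemma}\label{lemma:generation}
Let $M$ have all its highest weights of level at least $c$, and let $D\subset b_c(M)$ be an $L$--equivariant $Z'$--submodule. Then $b_c(A\cdot UD)/D$ is torsion.
\end{lemma}

\begin{proof}
Put $V=UD$, so $V=V^{\leq c}$ and $V^c=D$. The bottom of $AV$ is the image of $Q=((A\otimes V)^\flat)^c$. For a level $e\leq c$ put $Q(e)=Q\cap(A\otimes V^{\geq e})$. We show by descending induction on $e$ that each $\xi\in Q(e)$ has torsion image in $b_c(AV)/D$.

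Let $\eta$ be the component of $\xi$ in $A\otimes V^e$. View this space as the $U^+$--module $A\otimes(V^{\geq e}/V^{>e})$. In it $U^+\eta$ has level $c$, and $1\otimes U^+$ preserves levels. Since $U^+$ is a Hopf algebra with bijective antipode, $U^+\otimes1\subset(1\otimes U^+)\Delta(U^+)$. So $(U^+\otimes1)\eta$ has level $c$, which means that $\eta\in A^\flat\otimes V^e$. If $e=c$, then $\xi=\eta$ lies in $(A^\flat)^0\otimes D$ and maps into $D$.

Suppose that $e<c$, and write $\eta=\sum a_l\otimes v_l$ with weight vectors $a_l\in A^\flat$ and $v_l\in V^e$. There is an $n_0$ such that, for $f\in R_n$ with $n\geq n_0$, some $f*v_l\in((A\otimes V)^\flat)^e$ is congruent to $f\otimes v_l$ modulo $A\otimes V^{>e}$. For $L$--primitive $v_l$ this is Lemma~\ref{lemma:tensor} (ii), and the general case follows by applying the $F_i$, $i\in I_\beta$. The image of $f*v_l$ in $M$ lies in $(M^\flat)^e=0$.

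Now let $g\in R_n$ with $n\gg0$. By Lemma~\ref{lemma:ore} for $Ra_lR$, we can write $ga_l=\sum_ma_{lm}f_{lm}$, with $a_{lm}\in(A^\flat)^{c-e}$ and homogeneous $f_{lm}\in R_{\geq n_0}$. The element $g\xi-\sum a_{lm}(f_{lm}*v_l)$ lies in $Q\cap(A\otimes V^{>e})$ and has the same image as $g\xi$. So $g\xi$ has torsion image by induction, and hence so has $\xi$.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:simple}}
By Lemma~\ref{lemma:rings} we may work with $Z'$ instead of $Z$. Note that a simple object modulo torsion is always represented by a finitely generated module. By (\ref{eq:strata}), $\caln_{j+1}$ consists of the torsion modules in $\caln_j$.

Take a module representing a simple object of $\caln_j/\caln_{j+1}$. Divide by its torsion and pass to a pure submodule $M$. Then $M$ represents the same object and is torsion free, and all its proper quotients are torsion. Its label $\beta_l$ satisfies $l\geq j$. As $p\in C(M)$ and the nearest point is unique, $l=j$. Let $c$ be as in Proposition~\ref{prop:kempf}. The bottom $b_c(M)$ is non-zero and torsion free. For a non-zero submodule $M'$ the quotient $b_c(M)/b_c(M')$ is torsion; in particular $b_c(M')\neq0$. Thus $c$, and $b_c(M)$ modulo torsion, depend only on the given simple object. If $0\neq D\subset b_c(M)$, take $M'=A\cdot UD$. Then Lemma~\ref{lemma:generation} shows that $b_c(M)/D$ is torsion. So $b_c(M)$ is simple modulo torsion, and this defines our map.

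Suppose that $M_1$ and $M_2$ as above give isomorphic objects. Then they have the same $c$, and some non-zero $D$ embeds in both bottoms. Embed $D$ diagonally, and put $M=A\cdot UD\subset M_1\oplus M_2$. The module $b_c(M\cap M_i)$ meets $D$ trivially. So it is torsion by Lemma~\ref{lemma:generation}, hence zero. It follows that $M\cap M_i=0$ for $i=1,2$. Thus $M$ embeds in both $M_1$ and $M_2$, and the map is injective.

Finally, let a $(Z,L)$--module $D$ represent a simple object. Since $Z$ has level $0$, we may assume that $D$ is concentrated in one level $c$. Let $A^{\leq0}$ act on $D$ through its quotient $Z$, and let the $F_i$ with $i\notin I_\beta$ act by zero. Then
\[Q=A\otimes_{A^{\leq0}}D=Y_\beta\otimes_ZD\]
satisfies the hypotheses of Lemma~\ref{lemma:induction}, and $Q^c=D$. By that lemma, $b_c(\Ind Q)$ embeds in $D$, and the image contains all $L$--primitive vectors whose weight is dominant for $G$. If $\mu$ is dominant for $L$, then $\mu+np$ is dominant for $G$ when $n\gg0$. So the cokernel is torsion.

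Let $M$ be the $(A,G)$--submodule of $\Ind Q$ generated by the bottom. Choose $M'\subset M$ maximal among the submodules with torsion bottom. Every non-zero submodule of $M/M'$ has a bottom that is not torsion. As $D$ is simple modulo torsion, every proper quotient of $M/M'$ has torsion bottom. Such a quotient is generated by its bottom, so it is torsion by Lemma~\ref{lemma:torsion}. Hence $M/M'$ represents a simple object, and its image is the class of $D$.

For the last assertion, observe that a simple module in $\caln_j$ but not in $\caln_{j+1}$ is torsion free. Two such modules that are isomorphic in the quotient category have isomorphic non-zero submodules, so they are isomorphic.
\end{proofof}

\section{Quantum deformations of representations}\label{sec:deformations}

Here we adopt the setting of \cite{domokos}, so $k=\mc(q)$ and $\mk=\mc[q]_{(q-1)}$. Let $W$ be a finite dimensional representation of a connected reductive group $G_0$. Put $G=G_0\times{\mathbb{G}}_m$, where the second factor records the degree of a polynomial on $W$, and let $\chi$ be the projection onto it.

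By a {\it graded quantum deformation} of $W$ we mean a comodule algebra $A=k\otimes_\mk A_\mk$ of the following kind. The $X$--graded $\mk$--algebra $A_\mk$ is stable under the $E_i$ and $F_i$, and its weight spaces are free of finite rank. Moreover $A_\mk/(q-1)A_\mk\cong\mc[W]$, compatibly with the grading and with these operators.

Such an $A$ is noetherian. Indeed, if $J$ is a one-sided ideal graded by degree, then the reduction of $J\cap A_\mk$ is an ideal of $\mc[W]$. Lifts of its homogeneous generators generate $J$, by Nakayama's Lemma.

\begin{theorem}\label{thm:deformation}
Let $A$ be a graded quantum deformation of $W$. Then $A$ and $\mc[W]$ have the same labels, so the strata of the quantum nullcone correspond bijectively to the Hesselink strata of the nullcone $N\subset W$. Furthermore,
\[{\rm GKdim}(A/\fn)=\dim N.\]
\end{theorem}

\begin{proof}
A bar will indicate the objects attached to $\mc[W]$. Thus $\overline Y_\beta=\mc[W_\beta]$, where $W_\beta$ is the subspace on which the linear forms of negative level vanish. We first show that $Y_\beta$ and $\overline Y_\beta$ have the same character.

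Choose a basis of weight vectors for the degree one part of $A_\mk$, with those of negative level listed last. The ordered monomials in these variables form a basis of $A_\mk$. Put $\fl=A_\mk A_\mk^{<0}$, and let $\fl'$ be the span of the ordered monomials that involve a variable of negative level. Then $A_\mk^{<0}\subset\fl'\subset\fl$. So $\fl$ is spanned by the products $m_1m_2y$, where $y$ is a variable of negative level, and $m_1$, $m_2$ are ordered monomials in the variables of non-negative and of negative level, respectively. The product $m_2y$ differs from its reordering by an element of $(q-1)A_\mk^{<0}$. Hence $\fl=\fl'+(q-1)\fl$, and $\fl=\fl'$ by Nakayama's Lemma in each degree. Thus $A_\mk/\fl$ is free over $\mk$, with reduction $\overline Y_\beta$.

Consequently $Y_\beta$ and $\overline Y_\beta$ have spaces of $L$--primitive vectors of the same dimension in each weight. In particular the labels agree.

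The algebras $A$ and $\mc[W]$ also have the same character. So the coinvariants in $A_\mk$ reduce onto the invariants in $\mc[W]$. The Hilbert function of $A/\fn$ is therefore at most that of $\mc[W]/\overline\fn$, which gives ${\rm GKdim}(A/\fn)\leq\dim N$.

For the opposite inequality, choose by Corollary~\ref{cor:ideals} (i) a label $\beta$ such that the domain $\overline S_\beta=\mc[G\cdot W_\beta]$ has dimension $\dim N$. Consider the open cone
\[O=\{\lambda\mid(\beta,s_i\lambda)<0\mbox{ for all }i\notin I_\beta\},\]
which contains $p=\chi+\beta$. For dominant $\lambda\in O$, Lemma~\ref{lemma:induction} gives
\[\dim(\overline S_\beta)^+_\lambda\leq\dim(\overline T_\beta)^+_\lambda=\dim(T_\beta)^+_\lambda .\]
By (\ref{eq:semi}) and Theorem~\ref{thm:main2}, $\overline S_\beta$ contains a highest weight vector $f\neq0$ of weight $ep$ with $e>0$. The weights $\lambda$ that occur in degrees at most $d$ have length $O(d)$. So there is an integer $r>0$, independent of $d\geq1$, such that $\lambda+rde\,p\in O$ for all of them. Multiplication by $f^{rd}$ is injective on $\overline S_\beta^+$, and $\dim V(\lambda)\leq\dim V(\lambda+rde\,p)$. It follows that the part of $\overline S_\beta$ of degree at most $d$ has dimension no greater than the part of $T_\beta$ of degree at most $r'd$, for a constant $r'$. Hence ${\rm GKdim}\,T_\beta\geq\dim N$.

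Let $\fn_m$ be the left ideal generated by the coinvariants of degree at least $m$. Each $\fn_m/\fn_{m+1}$ is generated by finitely many elements killed by $\fn$. So $A/\fn_m$ has Gelfand--Kirillov dimension at most that of $A/\fn$. Being finitely generated and null, $T_\beta$ is a quotient of a finite sum of copies of some $A/\fn_m$. Thus ${\rm GKdim}(A/\fn)\geq\dim N$.
\end{proof}

The theorem compares dimensions only. We do not assert that $A/\fn$ is always a flat deformation of $\mc[W]/\overline\fn$.

\section{Nilpotent matrices}\label{sec:nilpotent}

Let $G_0=SL(n,\mc)$ act by conjugation on the space $W$ of $n\times n$ matrices, and let $A_\mk$ be the reflection equation algebra. It gives a graded quantum deformation of $W$, see \cite{domokos}. The Hesselink strata of $N$ are the nilpotent orbits. So by Theorem~\ref{thm:deformation} the quantum nullcone has one stratum for each partition of $n$.

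Let ${\mathcal{F}}_q(N)$ be the quotient of $A_\mk$ by the quantum traces of the first $n$ powers of the generating matrix; these are central coinvariants. Theorem 2.2 of \cite{domokos} states that ${\mathcal{F}}_q(N)$ is free over $\mk$, with reduction $\mc[N]$. By Proposition 4.2 there, it is not an embedded quantum homogeneous space when $n\geq3$. It is nevertheless the image of one of our orbit maps. Since $N$ is irreducible, there is a label $\beta$ with $G\cdot W_\beta=N$.

\begin{proposition}\label{prop:nilpotent}
For this label, $k\otimes_\mk{\mathcal{F}}_q(N)=S_\beta$.
\end{proposition}

\begin{proof}
The quantum traces lie in $\fn\subset J_\beta$, so the left side maps onto $S_\beta$. A non-zero kernel would contain a highest weight vector of ${\mathcal{F}}_q(N)$ not divisible by $q-1$. This vector maps to zero in the free module $A_\mk/\fl$ from the previous proof. Its reduction is thus a non-zero highest weight vector of $\mc[N]$ that vanishes on $W_\beta$. By (\ref{eq:core}) it vanishes on $G\cdot W_\beta=N$, which is absurd.
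\end{proof}

The $m$th braided tensor power of the reflection equation algebra \cite{majid} is a graded quantum deformation of the space of $m$--tuples of matrices. The classical nullcone consists of the tuples that can be made simultaneously strictly upper triangular. Kostant's theorems are no longer available here, but Theorem~\ref{thm:deformation} applies. It shows that the quantum nullcone has dimension $(m+1)n(n-1)/2$ for all $m$ and $n$.

\end{document}
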